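# A short proof of duality and imprimitivity for correspondences over quantum homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoshino identified equivariant correspondences between quantum homogeneous spaces with module functors. He then proved, in three settings and by different arguments, that correspondences between spaces induced from the maximal Kac quantum subgroup are themselves induced. We give shorter proofs of both results. All three cases of imprimitivity follow from one minimum principle and one identity $\operatorname{Tr}((a-b)^2)=0$.

## 1. Known results and what is new

Let $G$ be a reduced compact quantum group, with Hopf $*$-algebra $\mathcal O(G)$, antipode $S$ and Haar state $h$. A *quantum homogeneous space* is a unital C\*-algebra $A$ with an injective ergodic coaction $\alpha:A\to A\otimes C(G)$. We write:

- $\mathcal M_A$ for the $\operatorname{Rep}G$-module category of finitely generated equivariant Hilbert $A$-modules;
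- $\operatorname{Corr}_G(A,B)$ for the category of equivariant $(A,B)$-correspondences that are finitely generated over $B$;
- $\operatorname{Fun}_G(\mathcal M,\mathcal N)$ for the category of unitary $\operatorname{Rep}G$-module functors and bounded module transformations.

The *maximal Kac quantum subgroup* $K\subset G$ is defined by $\mathcal O(K)=\mathcal O(G)/(S^2x-x)$. Put $\tilde A=\operatorname{Ind}_K^GA$.

The two structural theorems of [H] are the following, numbered as in its introduction.

**Theorem A** (duality; [H, Theorem 1]). *For quantum homogeneous spaces $A,B$ of $G$, the functor $M\mapsto-\otimes_AM$ is an equivalence of C\*-categories $\operatorname{Corr}_G(A,B)\simeq\operatorname{Fun}_G(\mathcal M_A,\mathcal M_B)$.*

**Theorem B** (imprimitivity; [H, Theorems 3 and 4]). *Let $A,B$ be quantum homogeneous spaces of $K$.*

1. *If $A$ has a tracial state and $\mathcal M_A$ has finitely many simple objects up to isomorphism, then induction is an equivalence of C\*-tensor categories $\operatorname{Corr}_K(A,A)\simeq\operatorname{Corr}_G(\tilde A,\tilde A)$, and both are rigid.*
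2. *If $A$ is induced from a quantum homogeneous space of a cocommutative quantum subgroup of $K$, then induction gives $\operatorname{Pic}_K(A)\cong\operatorname{Pic}_G(\tilde A)$ and $\operatorname{Aut}_K(A)\cong\operatorname{Aut}_G(\tilde A)$.*
3. *If $G=\mathsf G_q$ is the Drinfeld–Jimbo deformation of a simply connected compact Lie group, $0<|q|<1$, so that $K$ is the maximal torus $\mathsf T$, then induction is an equivalence $\operatorname{Corr}_{\mathsf T}(A,B)\simeq\operatorname{Corr}_{\mathsf G_q}(\tilde A,\tilde B)$.*

Here $\operatorname{Pic}$ is the group of isomorphism classes of invertible equivariant correspondences.

**Earlier work.** The only proofs of these theorems that I know are those in [H]. Theorem A extends the case of homomorphisms, due to De Commer and Yamashita [DY, Theorem 7.1], and has W\*-analogues due to De Ro [DR]. Theorem B extends Sołtan's result that finite-dimensional $*$-representations of $\mathcal O(G)$ factor through $\mathcal O(K)$ [So]. Related descent theorems concern fibre functors [NY] and finite index coideals [H2].

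**What is new.** If $B$ has a tracial state $\tau$, the *rank* of a projective module $Y=pB^n$ is $d(Y)=(\operatorname{Tr}\otimes\tau)(p)$. We obtain all the equivalences and isomorphisms in Theorem B from one stronger statement.

**Theorem C.** *Let $A,B$ be quantum homogeneous spaces of $K$ with tracial states. Suppose the simple objects of $\mathcal M_A$ and $\mathcal M_B$ have only finitely many distinct ranks. Then $\operatorname{Ind}:\operatorname{Corr}_K(A,B)\to\operatorname{Corr}_G(\tilde A,\tilde B)$ is an equivalence of C\*-categories, and of C\*-tensor categories if $A=B$.*

The simplifications are as follows.

| Result | Proof in [H] | Proof here |
|---|---|---|
| A | Explicit spectral formulas for products and inner products; an automatic continuity theorem for completely positive maps | Apply the functor to matrices; a one-line norm estimate |
| B(1) | Plancherel weights, bigraded Hilbert spaces, standard solutions for functors, and a fourth-moment computation for the adjoint functor | A minimum principle and three traces (Proposition 2); rigidity over $K$ (Section 6) |
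| B(2) | The same theory, with a separate argument for invertible functors | Proposition 2, with all ranks equal to 1 |
| B(3) | Classification of the irreducible representations of $C(\mathsf G_q)$ and $C(\mathsf T\backslash\mathsf G_q)$; direct integrals | Proposition 2, with all ranks equal to 1 |

The main saving is that descent is proved without constructing an adjoint functor. No result of [H] is used.

The other three theorems in the introduction of [H] are applications. Section 8 proves one of them, Theorem 6, directly. Theorems 2 and 5 are not treated here.

## 2. Standard input

Representations are finite-dimensional and unitary. The module $U\otimes X$ is $H_U\otimes X$ with coaction $\xi\otimes x\mapsto U_{13}(\xi\otimes\alpha_X(x))$. The modules $U\otimes A$ are called *free*. We quote three facts.

**(S1) Modules** [DY, Section 3]. The category $\mathcal M_A$ is semisimple, and each object is an orthogonal summand of a free module. It is *connected*: if $X,Y$ are simple, then $Y$ is a summand of some $U\otimes X$.

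For $M\in\mathcal M_A$, the algebra $C=\mathcal L_A(M)$ carries an injective coaction $\gamma$ with $\gamma(c)\alpha_M(m)=\alpha_M(cm)$. Unwinding definitions, the morphisms $U\otimes M\to V\otimes M$ are the matrices $T\in B(H_U,H_V)\otimes C$ with
$$(\mathrm{id}\otimes\gamma)(T)=V_{13}^*T_{12}U_{13}.\tag{1}$$
In particular a morphism $U\otimes M\to M$, which we call a *row*, is the same thing as an equivariant linear map $H_U\to C$.

**(S2) Conjugates** [NT, Sections 1.4 and 2.2]. Each $U$ has a conjugate $\bar U$, with a standard duality morphism $R_U:\mathbf 1\to\bar U\otimes U$. There is a positive invertible $r_U\in B(H_U)$ such that
$$R_U^*(1\otimes t)R_U=\operatorname{Tr}(r_Ut)\quad(t\in B(H_U)),\qquad(\mathrm{id}\otimes S^2)(U)=r_U^{-1}Ur_U.\tag{2}$$
If $G$ is of Kac type, that is $S^2=\mathrm{id}$, then $r_U=1$.

By (2), a quantum subgroup $L\subset G$ is of Kac type exactly when every $r_U$ is an $L$-intertwiner. By the conjugate equations,
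$$T\mapsto T^\vee=(R_V^*\otimes1)(1_{\bar V}\otimes T)$$
is a bijection from adjointable maps $X\to V\otimes Y$ to adjointable maps $\bar V\otimes X\to Y$. It restricts to a bijection on equivariant maps.

**(S3) Tannaka–Krein duality** [W], [NT, Theorem 2.3.2]. Suppose that subspaces $\operatorname{Hom}_G(U,V)\subset\mathcal D(U,V)\subset B(H_U,H_V)$ are closed under composition, adjoints and tensor products. Then $\mathcal D(U,V)=\operatorname{Hom}_L(U,V)$ for a quantum subgroup $L\subset G$.

We also use two elementary observations. First, every representation of a quantum subgroup $L$ is a summand of the restriction of a representation of $G$, because $\mathcal O(G)\to\mathcal O(L)$ is onto. Second, a natural transformation $\eta:F\to F'$ between $*$-functors, given on a full subcategory, *extends uniquely to summands*: put $\eta_X=F'(v)^*\eta_PF(v)$ for an isometry $v:X\to P$. The extension preserves unitarity and identities between natural transformations.

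A module functor is a $*$-functor $F$ with natural unitaries $f_{U,X}:F(U\otimes X)\to U\otimes FX$ satisfying the coherence condition $f_{U\otimes V,X}=(1\otimes f_{V,X})f_{U,V\otimes X}$. For a morphism $T:U\otimes X\to V\otimes X$ put
$$T^F=f_{V,X}\,F(T)\,f_{U,X}^*.$$
The axioms give three rules.

- **(F1)** $T\mapsto T^F$ is linear and preserves composition and adjoints.
- **(F2)** $(t\otimes1_X)^F=t\otimes1_{FX}$ for every $G$-intertwiner $t$.
- **(F3)** $(1_{U'}\otimes T)^F=1_{U'}\otimes T^F$ for every $U'\in\operatorname{Rep}G$.

Together they imply $(T^\vee)^F=(T^F)^\vee$.

## 3. Proof of Theorem A

We follow the classical Eilenberg–Watts pattern. If $M$ has left action $\phi$, then $-\otimes_AM$ sends $U\otimes A$ to $U\otimes M$. It sends a matrix $T$ over $A$ to the matrix $\phi(T)$, with $\phi$ applied entrywise.

The algebraic core $\mathcal A\subset A$ is a dense $*$-subalgebra and a direct sum of finite-dimensional representations. Write $\mathcal A=\bigoplus_k\iota_k(H_{U_k})$, where the $\iota_k$ are injective equivariant maps, viewed as rows.

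**Full faithfulness.** A module transformation $\eta:-\otimes_AM\to-\otimes_AN$ satisfies $\eta_{U\otimes A}=1_U\otimes\eta_A$. Naturality with respect to rows says that $\eta_A$ is left $\mathcal A$-linear, so it is a morphism of correspondences. The transformations $\eta$ and $1\otimes_A\eta_A$ agree on free modules, hence everywhere.

**Essential surjectivity.** Given $(F,f)$, put $M=FA$ and $C=\mathcal L_B(M)$. Define an equivariant linear map $\phi:\mathcal A\to C$ by $\phi\circ\iota_k=\iota_k^F$. We claim that
$$T^F=\phi(T)\quad\text{for every morphism }T:U\otimes A\to V\otimes A.\tag{3}$$
A row is a finite sum $\sum\iota_kt_k$ with $G$-intertwiners $t_k$, so (F1) and (F2) give (3) for rows. For general $T$, the morphism $T^\vee$ is a row. Hence $(T^F)^\vee=\phi(T^\vee)=\phi(T)^\vee$, which proves (3).

By (3) and (F1), $\phi$ preserves the unit and the involution. If $T=(a_i)$ and $T'=(b_j)$ are rows, then $T(1\otimes T')$ is the row $(a_ib_j)$. So $\phi$ is multiplicative by (F1) and (F3).

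The expectation $E_C=(\mathrm{id}\otimes h)\gamma$ is faithful, so functional calculus gives $\|x\|=\lim\|E_C(x^n)\|^{1/n}$ for $x\ge0$. The corresponding expectation $E_A$ is a state, and $E_C\phi=E_A(\cdot)1_C$ by equivariance. Therefore
$$\|\phi(a)\|^2=\lim_n\|E_A((a^*a)^n)1_C\|^{1/n}\le\|a\|^2.$$
Thus $\phi$ extends to $A$ and makes $M$ an equivariant correspondence.

Equation (3) says that the unitaries $f_{U,A}:F(U\otimes A)\to U\otimes M$ form a natural isomorphism $F\cong-\otimes_AM$ on free modules. Coherence of $f$ says that it is a module transformation. Extend it to summands. ∎

By associativity of $\otimes$, this equivalence turns tensor products of correspondences into composition of functors, in reverse order.

## 4. Induction is a forgetful functor

Let $L\subset G$ be any quantum subgroup, and let $\ell:C(G)\to C(L)\otimes C(G)$ be left translation. For a quantum homogeneous space $A$ of $L$ and $X\in\mathcal M_A$, recall that
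$$\operatorname{Ind}X=\{x\in X\otimes C(G):(\alpha_X\otimes\mathrm{id})x=(\mathrm{id}\otimes\ell)x\},$$
with coaction $\mathrm{id}\otimes\Delta$. It is a Hilbert module over $\tilde A=\operatorname{Ind}A$. Left actions and morphisms are induced by tensoring with the identity.

The next lemma is known [Va], [H, Section 4.1]. Checking it on free modules avoids constructing an inverse functor.

**Lemma 1.**

(a) *$\tilde A$ is ergodic, and $\operatorname{Ind}:\mathcal M_A\to\mathcal M_{\tilde A}$ is an equivalence of $\operatorname{Rep}G$-module categories. For $U,V\in\operatorname{Rep}G$, it sends $T:U\otimes A\to V\otimes A$ to $V_{13}^*T_{12}U_{13}:U\otimes\tilde A\to V\otimes\tilde A$.*

(b) *For $M\in\operatorname{Corr}_L(A,B)$, the map $x\otimes m\mapsto x_{13}m_{23}$ is a unitary $\operatorname{Ind}X\otimes_{\tilde A}\operatorname{Ind}M\to\operatorname{Ind}(X\otimes_AM)$. It is natural in $M$ and is a module transformation in $X$.*

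*Proof.* (a) We have $(\mathrm{id}\otimes\ell)U=(U|_L)_{12}U_{13}$ and $(\mathrm{id}\otimes\Delta)U=U_{12}U_{13}$. By the first identity, multiplication by $U_{13}^*$ maps $\operatorname{Ind}(U\otimes X)$ onto $U\otimes\operatorname{Ind}X$. By the second, it is equivariant. These unitaries make $\operatorname{Ind}$ a module functor acting on matrices as stated.

Now let $Z:U\otimes\tilde A\to V\otimes\tilde A$ be a morphism. By (1), $V_{13}ZU_{13}^*$ is invariant under the coaction $\Delta$ on its last leg. It therefore equals $T\otimes1$ for a matrix $T$ over $A$, so $Z=V_{13}^*T_{12}U_{13}$. After cancelling $V^*$ and $U$, the condition that $Z$ has entries in $\tilde A$ is exactly (1) for $T$ over $L$.

So $\operatorname{Ind}$ is fully faithful on the modules $U\otimes A$ with $U\in\operatorname{Rep}G$. Taking $U=V=\mathbf 1$ gives ergodicity. Every object of either category is a summand of such a free module, and (a) follows.

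(b) The formula multiplies the $C(G)$-legs. It preserves inner products, and it lands in the induced module and is equivariant because $\ell$ and $\Delta$ are multiplicative. It is natural and commutes with left multiplication by $U^*$, so it is a module transformation. It is onto for $X=A$, hence for $X=U\otimes A$, hence for summands. ∎

When $X$ is itself a correspondence, the unitaries in (b) are left linear and associative. They make induction a C\*-tensor functor.

Theorem A and Lemma 1 identify $\operatorname{Ind}:\operatorname{Corr}_L(A,B)\to\operatorname{Corr}_G(\tilde A,\tilde B)$ with the forgetful functor
$$\operatorname{Fun}_L(\mathcal M_A,\mathcal M_B)\longrightarrow\operatorname{Fun}_G(\mathcal M_A,\mathcal M_B).\tag{4}$$
This functor is fully faithful, since every representation of $L$ is a summand of a restricted one. We now take $L=K$ and prove essential surjectivity.

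## 5. The trace argument

Let $B$ be a quantum homogeneous space of $K$ with a tracial state $\tau$. For $Y\in\mathcal M_B$ choose an isometric morphism $v:Y\to W\otimes B$ with $W\in\operatorname{Rep}K$, and put
$$\operatorname{Tr}_Y(T)=(\operatorname{Tr}\otimes\tau)(vTv^*),\qquad T\in\mathcal L_B(Y).$$
This is the usual trace on a projective module. It is cyclic and independent of $v$, and $\operatorname{Tr}_{W\otimes Y}=\operatorname{Tr}\otimes\operatorname{Tr}_Y$.

It is also *faithful on equivariant endomorphisms*. Indeed, let $T\ge0$ be a nonzero equivariant endomorphism of $W\otimes B$. Then $(\operatorname{Tr}\otimes\mathrm{id})(T)$ is positive and nonzero. Since $K$ is of Kac type, it equals $(R_W^*\otimes1)(1\otimes T)(R_W\otimes1)$, which is equivariant and hence a scalar.

Thus $d(Y)=\operatorname{Tr}_Y(1)$ is additive, positive for $Y\ne0$, and satisfies $d(W\otimes Y)=\dim(W)\,d(Y)$.

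**Proposition 2.** *Let $A,B$ be quantum homogeneous spaces of $K$ with tracial states, and let $(F,f)\in\operatorname{Fun}_G(\mathcal M_A,\mathcal M_B)$. If $d(FX)/d(X)$ attains its minimum over simple $X$, then $f$ extends to a $\operatorname{Rep}K$-module structure on $F$.*

*Proof.* **Step 1: $F$ scales traces.** Let $c$ be the minimum, attained at $X_0$. The function $e(X)=d(FX)-c\,d(X)$ is additive and nonnegative. For $U\in\operatorname{Rep}G$ we have $e(U\otimes X_0)=\dim(U)\,e(X_0)=0$. Every simple object is a summand of some such $U\otimes X_0$, so $e=0$. Hence
$$\operatorname{Tr}_{FX}(F(T))=c\operatorname{Tr}_X(T)\tag{5}$$
for every projection $T\in\operatorname{End}(X)$, and by linearity for all $T\in\operatorname{End}(X)$.

**Step 2: $F$ respects $r_U$.** Fix $U\in\operatorname{Rep}G$ and $X\in\mathcal M_A$. Let $r=r_U$ and $R=R_U$, both taken for $G$. Since $r$ is a $K$-intertwiner,
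$$a=r\otimes1_{FX}\qquad\text{and}\qquad b=(r\otimes1_X)^F$$
are self-adjoint equivariant endomorphisms of $U\otimes FX$. Put $\lambda=\operatorname{Tr}(r^2)\,d(FX)$. Clearly $\operatorname{Tr}(a^2)=\lambda$, and (5) gives $\operatorname{Tr}(b^2)=c\operatorname{Tr}(r^2)\,d(X)=\lambda$.

As $R$ is a $G$-intertwiner, (2) and (F1)–(F3) give
$$(\operatorname{Tr}\otimes\mathrm{id})(ab)=(R^*\otimes1)(1\otimes b)(R\otimes1)=\big(R^*(1\otimes r)R\otimes1_X\big)^F=\operatorname{Tr}(r^2)\,1_{FX}.$$
So $\operatorname{Tr}(ab)=\lambda$ as well. Therefore
$$\operatorname{Tr}\big((a-b)^2\big)=\lambda-2\lambda+\lambda=0,$$
and $a=b$ by faithfulness.

**Step 3: $F$ respects all $K$-intertwiners.** This use of maximality follows [NY] and [H, Section 4.3]. For $U,V\in\operatorname{Rep}G$ put
$$\mathcal D(U,V)=\{t\in\operatorname{Hom}_K(U,V):(t\otimes1_X)^F=t\otimes1_{FX}\text{ for all }X\}.$$
By (F1)–(F3), these spaces contain the $G$-intertwiners and are closed under composition, adjoints and $t\mapsto1_{U'}\otimes t$. They are closed under $t\mapsto t\otimes1_{U'}$ too: replace $X$ by $U'\otimes X$ and use coherence of $f$.

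By (S3), $\mathcal D=\operatorname{Hom}_L$ for a quantum subgroup $L\subset G$. By Step 2 every $r_U$ is an $L$-intertwiner, so $L$ is of Kac type. Hence $L\subset K$, and $\operatorname{Hom}_K\subset\operatorname{Hom}_L=\mathcal D$.

Thus $f_{U,X}$ is natural in $U$ with respect to all $K$-intertwiners. Extending it to summands gives a $\operatorname{Rep}K$-module structure. ∎

**Proof of Theorem C.** For simple $X$, the denominator of $d(FX)/d(X)$ takes finitely many values. The numerator is a nonnegative integer combination of finitely many positive numbers. So the ratio takes only finitely many values below any bound, and it attains its minimum. By Proposition 2, the functor (4) is essentially surjective. ∎

## 6. Proof of Theorem B(1)

The equivalence is a case of Theorem C, so it remains to prove rigidity over $K$. By Theorem A, we need a conjugate for each $(F,f)\in\operatorname{Fun}_K(\mathcal M_A,\mathcal M_A)$. This is the unitary adjoint of a functor of 2-Hilbert spaces [Ba]; compare [CFHPS] for module categories over multifusion categories. We include the argument.

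Give each morphism space the inner product $\langle s,t\rangle=\operatorname{Tr}(s^*t)$. The adjoint of composition with $T$ is then composition with $T^*$. For $W\in\operatorname{Rep}K$ we have $R_W=\sum\bar e_i\otimes e_i$ in orthonormal bases. So $s\mapsto s^\vee$ turns a column into the row with the same entries, and is unitary.

Let $X_1,\dots,X_n$ be the simple objects, and define a $*$-functor by
$$\bar FY=\bigoplus_i\operatorname{Hom}(FX_i,Y)\otimes X_i,$$
where the Hom spaces serve as multiplicity spaces. The unitaries $s\otimes1_{X_i}\mapsto d(X_i)^{1/2}s$ extend additively to natural unitaries
$$\operatorname{Hom}(X,\bar FY)\to\operatorname{Hom}(FX,Y),\qquad s\mapsto s^\flat.$$
Let $\eta$ and $\varepsilon$ be the unit and counit of this adjunction, so that $s^\flat=\varepsilon_YF(s)$. Define natural maps $g_{W,Y}:W\otimes\bar FY\to\bar F(W\otimes Y)$ by
$$g_{W,Y}^\flat=(1\otimes\varepsilon_Y)f_{W,\bar FY}.\tag{6}$$

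For $s:X\to W\otimes\bar FY$, naturality and coherence of $f$ give
$$(s^\vee)^\flat=(R_W^*\otimes\varepsilon_Y)\big(1\otimes f_{W,\bar FY}F(s)\big)f_{\bar W,X}=\big((g_{W,Y}s)^\flat\big)^\vee f_{\bar W,X}.$$
Hence $s\mapsto g_{W,Y}s$ is a composite of unitaries for every $X$, and so $g_{W,Y}$ is unitary. Moreover,
$$g_{W\otimes W',Y}=g_{W,W'\otimes Y}(1\otimes g_{W',Y}),\qquad g_{W,FX}(1\otimes\eta_X)=\bar F(f_{W,X})\,\eta_{W\otimes X}.$$
Indeed, $\flat$ sends both sides of the first identity to $(1\otimes\varepsilon_Y)f_{W\otimes W',\bar FY}$, and both sides of the second to $f_{W,X}$.

These identities and (6) say that $(\bar F,g^*)$ is a module functor and that $\eta,\varepsilon$ are module transformations. By the triangle identities, $(\eta,\varepsilon^*)$ solves the conjugate equations. ∎

## 7. Proof of Theorem B(2) and B(3)

Let $\hat\Gamma\subset K$ be cocommutative, with $\Gamma$ a discrete group. Let $A_0$ be a quantum homogeneous space of $\hat\Gamma$, and put $A=\operatorname{Ind}_{\hat\Gamma}^KA_0$. We show that *$A$ has a tracial state and every simple object of $\mathcal M_A$ has rank 1.*

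The core of $A_0$ is $\Gamma$-graded with neutral component $\mathbb C$. For homogeneous $a$, both $a^*a$ and $aa^*$ are scalars, so both equal $\|a\|^2$. The invariant state $\tau_0$, which picks out the neutral component, is therefore tracial. So is $\tau_0\otimes h_K$ on $A\subset A_0\otimes C(K)$.

Any $W\in\operatorname{Rep}K$ splits over $\hat\Gamma$ into one-dimensional representations, with rank-one projections $p_i$. By (1) and ergodicity, the projections $p_i\otimes1$ split $W\otimes A_0$ into simple modules. By Lemma 1(a), the projections $W_{13}^*(p_i\otimes1\otimes1)W_{13}$ split $W\otimes A$ into simple modules. Each has trace $\operatorname{Tr}(p_i)=1$, and every simple object arises this way.

Theorem C thus applies to any two such spaces $A,B$.

**Proof of B(2).** The tensor equivalence gives the isomorphism of Picard groups.

Since $\operatorname{End}(A)=\mathbb C$ in $\mathcal M_A$, the unital equivariant $*$-endomorphisms of $A$ correspond bijectively to the isomorphism classes of correspondences that are isomorphic to $A$ in $\mathcal M_A$. The same holds for $\tilde A$. By Lemma 1(a), induction preserves and reflects this condition. Hence $\theta\mapsto(\theta\otimes\mathrm{id})|_{\tilde A}$ is an isomorphism of endomorphism monoids, and so of automorphism groups. ∎

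**Proof of B(3).** The maximal Kac quantum subgroup of $\mathsf G_q$ is $\mathsf T$ [To, Lemma 4.10], which is cocommutative. Take $\hat\Gamma=K$. ∎

The equality $K=\mathsf T$ holds for either sign of $q$, for the following reason. In the irreducible representation $U$ of highest weight $\lambda$, the highest weight line is an eigenspace of $r_U$. It therefore gives a one-dimensional representation $z_\lambda\in\mathcal O(K)$, and $z_\lambda z_\mu=z_{\lambda+\mu}$. The coefficients of highest weight vectors generate $\mathcal O(\mathsf G_q)$ as a $*$-algebra. So the $z_\lambda$ generate $\mathcal O(K)$, and the quotient map $\mathcal O(K)\to\mathcal O(\mathsf T)$ is injective.

## 8. Finite index subgroups

The last application in [H] needs neither Theorem A nor Theorem B. A discrete quantum subgroup $\hat H\subset\widehat{\mathsf G_q}$ has *finite index* if $cE-\mathrm{id}$ is completely positive for some $c$, where $E:C(\mathsf G_q)\to C(H)$ is the Haar-preserving expectation.

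**Theorem D** ([H, Theorem 6]). *Finite index discrete quantum subgroups of $\widehat{\mathsf G_q}$ correspond bijectively to subgroups of $P/Q$, where $P$ and $Q$ are the weight and root lattices.*

*Proof.* Discrete quantum subgroups correspond to nonempty sets $\Sigma$ of irreducibles closed under conjugation and under taking constituents of tensor products. The map $E$ fixes the coefficients of members of $\Sigma$ and kills those of all other irreducibles.

Since $\mathsf G_q$ and $\mathsf G$ have the same fusion rules, such sets correspond to closed normal subgroups $N\subset\mathsf G$: the set $\Sigma$ consists of the irreducibles trivial on $N$. The finite normal subgroups are the subgroups of the centre $\widehat{P/Q}$, and correspond by annihilators to subgroups of $P/Q$. It remains to show that the index is finite exactly when $N$ is finite.

If $N$ is finite, then $E$ is the average of the translations by $N\subset\mathsf T$. So $|N|E-\mathrm{id}$ is completely positive.

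If $N$ is infinite, choose irreducibles $U_1,U_2,\dots$ such that each, viewed classically, has an $N$-constituent that occurs in no earlier one. For $k<l$, no $V\in\Sigma$ occurs in $\bar U_k\otimes U_l$, since that would give $U_l\subset U_k\otimes V$. Let $u_k$ be a diagonal entry of $U_k$, and put $x=u_1+\dots+u_n$. Then $E(x^*x)=\sum E(u_k^*u_k)\le n$.

The counit is bounded on $C(\mathsf G_q)$ [NT, Section 2.7] and sends $x$ to $n$. So $x^*x\le cE(x^*x)$ would force $n^2\le cn$ for every $n$, which is impossible. ∎
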